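# Lax pairs and singularity confinement for general nonautonomous quad-graph equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonautonomous multi-affine quad-graph equations whose coefficients are arbitrary, apart from a nondegeneracy condition on the diagonals. We prove that such an equation has a non-triangular Lax pair, of any size, if and only if it satisfies the ultra-local singularity confinement criterion. No ansatz is made for the entries of the Lax matrices, and a spectral parameter is derived rather than assumed. Every irreducible Lax pair is built from a conservation law and from $2\times2$ pairs that come from consistency around the cube. For the discrete KdV and modified KdV equations, we list all irreducible Lax pairs.

## 1 Introduction

Several tests for the integrability of lattice equations are in use, among them Lax pairs, singularity confinement [2] and consistency around the cube. Sahadevan, Rasin and Hydon [1] compared Lax pairs, ultra-local confinement and conservation laws for nonautonomous versions of the discrete Korteweg-de Vries (dKdV) and modified Korteweg-de Vries (dmKdV) equations. Separate calculations gave the same integrability conditions, and the reason for this was left open. Their Lax matrices were $2\times2$ and of a prescribed form, so other Lax pairs were not excluded.

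Consistency around the cube produces a Lax pair [3,4], and consistent systems have been classified under various hypotheses [5,6,7]. Grammaticos and Ramani [8] applied confinement to the Adler–Bobenko–Suris (ABS) equations with variable parameters. Hay [9] classified the $2\times2$ Lax pairs with one separable term in each entry. Hietarinta and Viallet [10] showed by examples, including ones with triangular Lax matrices, that these notions are not equivalent in general. We know of no earlier result that deduces confinement or consistency from an unspecified Lax pair.

Our aim is to prove such a result, and its converse, for a class that contains the ABS list and both families of [1]. Each face of the lattice may carry a different equation. The method is a discrete form of Wahlquist–Estabrook prolongation [11], combined with the biquadratics of [6]. It leads to the Lie algebra known from the Landau–Lifshitz and Krichever–Novikov equations [12,13], and to its degenerations.

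In §2 we find the structure of Lax pairs of arbitrary size (Theorem 1). In §3 we prove the equivalence with confinement (Theorem 2) and specialize to dKdV and dmKdV (Theorem 3). Section 4 explains why the existence of a conservation law is a weaker condition, and §5 discusses the scope of the results. Two Lie-algebraic arguments are given in the appendices.

## 2 Lax pair formalism for general quad-graph equations

Each face of $\mathbb Z^2$ carries an equation $Q=0$, where $Q$ is an irreducible complex polynomial of degree one in each of the four values of $u$. We label the vertices of a face $0,1,2,3$, with $3$ opposite to $0$, and call the values there $x,y,w,z$. Any corner may be labelled $0$. The biquadratics of the face are
$$h_{ij}(u_i,u_j)=Q_{u_k}Q_{u_n}-QQ_{u_ku_n},\qquad\{i,j,k,n\}=\{0,1,2,3\},$$
regarded as forms of bidegree $(2,2)$ on $\mathbb P^1\times\mathbb P^1$. Put $a=h_{01}(x,y)$, $b=h_{02}(x,w)$ and $c=h_{12}(y,w)$. By [6, Lemma 1],
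$$r(y):=a_x^2-2aa_{xx}=c_w^2-2cc_{ww}.\tag{1}$$
Throughout, we assume the following.

**(D)** *On every face, neither diagonal biquadratic $h_{12}$, $h_{03}$ has a factor that involves only one of its two arguments.*

The ABS equations with nondegenerate parameters satisfy (D). The condition is preserved by independent Möbius changes of the four variables.

Let $\mathfrak s$ be the Lie algebra of vector fields $\xi(\psi)\partial_\psi$ with $\deg\xi\le2$. It has the invariant form $(\xi,\xi)=\xi'^2-2\xi\xi''$, and
$$[\xi,[\xi,\eta]]=(\xi,\xi)\eta-(\xi,\eta)\xi .\tag{2}$$
We identify $\mathfrak{sl}_2$ with $\mathfrak s$ by sending a matrix $M$ to minus the field that it induces on $\mathbb P^1$. Then $(M,M)=2\operatorname{tr}M^2$. The fields in a proper subalgebra have a common zero. Hence (D) implies that the fields $c(y,\cdot)$ generate $\mathfrak s$, and so do the fields $c(\cdot,w)$.

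Fix a solution $u^\circ$ at which no first derivative of any $Q$ vanishes. Generic data on the two axes give such a solution. All functions below are holomorphic germs at $u^\circ$.

A *Lax pair* of size $N$ is a family of matrices
$$L_{vv'}(u_v,u_{v'})=L_{v'v}^{-1}\in GL_N(\mathbb C),$$
one for each oriented edge, such that on every face
$$L_{01}L_{13}=L_{02}L_{23}\quad\text{when }Q=0.\tag{3}$$
Meromorphic matrices are covered by choosing $u^\circ$ generically. A gauge transformation replaces $L_{vv'}$ by $T_v(u_v)L_{vv'}T_{v'}(u_{v'})^{-1}$. A pair is *triangular* if it is upper triangular in some gauge. It is *irreducible* if there is no gauge in which it preserves a constant proper nonzero subspace. Pairs $e^{\varphi}$ of size one are the same thing as three-point conservation laws $\varphi$.

### 2.1 Lax pair compatibility conditions on one face

Let $p=(\partial_xL_{01})L_{01}^{-1}$ and $q=(\partial_xL_{02})L_{02}^{-1}$. Define differential operators in $x$, with parameters $y$ and $w$, by
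$$X(y)=a(\partial_x-p),\qquad Y(w)=b(\partial_x-q).$$
Use $x,y,w$ as coordinates on $Q=0$, and let $\Phi$ be the common value in (3). The form $dz$ is proportional to $c\,dx+b\,dy+a\,dw$. Thus $a\partial_x-c\partial_w$ annihilates $y,z$, and $b\partial_x-c\partial_y$ annihilates $w,z$. It follows that
$$U=X-c\,\partial_w,\qquad U'=Y-c\,\partial_y$$
annihilate both $\Phi$ and $z\Phi$. So does $[U,U']-c_yU+c_wU'$, in which $\partial_y$ and $\partial_w$ cancel. Since $z_x\ne0$, this operator is zero. That is,
$$[X,Y]=(c_yX-cX_y)-(c_wY-cY_w).\tag{4}$$
Taking $L=1$ shows that $a\partial_x$ and $b\partial_x$ satisfy (4).

Conversely, suppose that $L_{01}$ and $L_{02}$ satisfy (4). By Frobenius' theorem, $U\Phi=U'\Phi=0$ has an invertible solution, unique up to a right factor depending on $z$. Then $L_{01}^{-1}\Phi$ depends only on $y,z$, and $L_{02}^{-1}\Phi$ only on $w,z$. We thus obtain a Lax pair on the face.

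For quadratic $X$ and $Y$, equation (4) is a form of the classical Yang–Baxter equation. We shall often use the following obstruction.

**Lemma 1.** *Let $X(y)$, $Y(w)$ be polynomials of degree at most two, with coefficients in a Lie algebra $\mathfrak l$, that satisfy (4). Then no homomorphism $\mathfrak l\to\mathfrak s$ sends $X(y)$ to $-c(y,\cdot)$. Likewise, none sends $Y(w)$ to $-c(\cdot,w)$.*

*Proof.* By symmetry, it suffices to treat $X$. Put $G=c(y,\cdot)$, and regard the image of $Y$ as an element of $\mathfrak s\otimes\mathfrak s$. Equation (4) says that the diagonal action of $G$ takes this element to $G_y\otimes G-G\otimes G_y$. Applying the bracket $\mathfrak s\otimes\mathfrak s\to\mathfrak s$ gives $[G,m+2G_y]=0$ for a constant $m\in\mathfrak s$. So $m+2G_y$ is proportional to $G$.

Apply any two linear functionals on $\mathfrak s$, with values $g_i(y)$ on $G$ and $m_i$ on $m$. This gives
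$$2(g_1g_2'-g_1'g_2)=m_1g_2-m_2g_1 .$$
Hence any two elements of the span of the $c(\cdot,w)$ span a subalgebra. That span is therefore a subalgebra different from $\mathfrak s$, contrary to (D). ∎

### 2.2 Dependence of the Lax matrices on the potential

We first show that $X$ is quadratic in $y$. The operator $\rho=X_{yyy}$ is a matrix. Differentiating (4) three times gives
$$b\rho_x-c\rho_y-2c_y\rho=b[q,\rho].$$
Let $W$ be the span of the entries of $\rho$ over the field of meromorphic germs in $x$. Let $(\xi,\eta)\in\mathfrak s\oplus\mathfrak s$ act on functions as $\xi(x)\partial_x+\eta(y)\partial_y+2\eta'(y)$. Then $W$ is preserved by the algebra generated by the pairs $(b(\cdot,w),-c(\cdot,w))$.

This algebra projects onto the second summand. So it either contains that summand or is the graph of an isomorphism. Lemma 1, applied to $a\partial_x$ and $b\partial_x$, excludes the graph. Thus $W$ is a finite-dimensional module for the second summand, and $\partial_y$ and $y^2\partial_y+4y$ are nilpotent on it. If $W\neq0$, the first fact gives $1\in W$. But no power of $y^2\partial_y+4y$ annihilates $1$. Therefore
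$$X_{yyy}=0 .\tag{5}$$

At the other end of the edge, the same result says that $aL_{01}^{-1}\partial_yL_{01}$ is quadratic in $x$. Put $\nabla=\partial_x-p$ and $\omega=p_y$, and let $\nabla$ act on matrices by commutators. After conjugation by $L_{01}$, the statement becomes
$$(\operatorname{ad}\nabla)^3(a\partial_y)=3a_{xx}\omega+3a_x\nabla\omega+a\nabla^2\omega=0 .$$
Equivalently, $a\nabla(a\nabla(a\omega))=ra\omega$. We have $X=a\nabla$ and $X_y=a_y\nabla-a\omega$, so (2) now gives
$$[X,[X,X_y]]=rX_y-\tfrac12r_yX .\tag{6}$$
The corresponding statements hold for $Y$.

Let $\mathfrak g$ and $\mathfrak g'$ be the complex Lie algebras generated by the three coefficients of $X(y)$ and of $Y(w)$, respectively. In Appendices A and B we deduce the following from (4)–(6).

**Lemma 2.** *The algebra $\mathfrak g$ is finite-dimensional, and each of its simple subquotients is isomorphic to $\mathfrak{sl}_2$.*

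**Lemma 3.** *The algebras $\mathfrak g$ and $\mathfrak g'$ are equal. Moreover, no nonzero quadratic $\delta(w)$ with coefficients in $\mathfrak g$ satisfies $[X,\delta]=c\delta_w-c_w\delta$.*

Suppose that two Lax pairs have the same $L_{01}$. Lemma 3, applied to the difference of their operators $Y$, shows that they have the same $q$. By §2.1, they agree on the face after gauge transformations at $2$ and $3$.

Now add the faces of $\mathbb Z^2$ one at a time, along a square spiral. Each new face meets the earlier ones in one edge, or in two adjacent edges that complete a $2\times2$ block. In either case the two pairs agree on it after gauge transformations at its new vertices. So *a Lax pair is determined, up to gauge, by its matrix on a single edge.*

### 2.3 Reduction to $2\times2$ matrices

A constant gauge transformation makes every Lax matrix equal to $1$ at $u^\circ$. For an edge $e$ with matrix $L(x,y)$, put
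$$\widetilde L=L(x,y^\circ)^{-1}L(x,y)L(x^\circ,y)^{-1}.$$
Let $\mathfrak h_e$ be the smallest matrix Lie algebra whose local group contains the values of $\widetilde L$. Reversing the edge does not change $\mathfrak h_e$, and a gauge transformation only conjugates it.

Let $\mathcal O$ be the ring of germs in $x$. Then $\mathcal O\mathfrak g$ is the smallest $\mathcal O$-module of operators that is closed under brackets and contains all $\partial_x-p(x,y)$. This description does not involve the face. By Lemma 3, the module is therefore the same for all four edges at a vertex.

In the gauge $L(x,y^\circ)=1$, the module contains $\partial_x$, and the values of $p$ generate $\mathfrak h_e$. A submodule of $\mathcal O^n$ that is stable under $\partial_x$ is spanned by constant vectors. Hence
$$\mathcal O\mathfrak g=\mathcal O\partial_x\oplus(\mathcal O\otimes\mathfrak h_e).\tag{7}$$
For another edge $e'$ at this vertex, the matrix $p$ thus takes values in $\mathfrak h_e$. The gauge transformation that normalizes $e'$ then lies in $\exp\mathfrak h_e$ and preserves (7). So $\mathfrak h_{e'}=\mathfrak h_e$.

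All edges therefore have the same algebra $\mathfrak h$, which we call the *holonomy algebra*. If one edge is normalized at each vertex, every Lax matrix takes values in $\exp\mathfrak h$. By Lie's theorem, the pair is triangular exactly when $\mathfrak h$ is solvable.

Let $\mathfrak g^0\subset\mathfrak g$ consist of the operators whose coefficient of $\partial_x$ vanishes at $x^\circ$. By (7), evaluation at $x^\circ$ is a homomorphism of $\mathfrak g^0$ onto $\mathfrak h$. So every simple quotient of $\mathfrak h$ is $\mathfrak{sl}_2$, by Lemma 2.

Call a Lax pair *basic* if it takes values in $SL_2$ and has $\mathfrak h=\mathfrak{sl}_2$. A non-triangular pair gives a basic pair on passing to a simple quotient of $\mathfrak h$.

If the pair is irreducible, $\mathfrak h$ acts irreducibly. It is then reductive, and its centre consists of scalars. The representation theory of $\mathfrak{sl}_2\oplus\dots\oplus\mathfrak{sl}_2$ gives, in a suitable gauge,
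$$L=e^{\varphi}\,\operatorname{Sym}^{n_1}L^{(1)}\otimes\dots\otimes\operatorname{Sym}^{n_s}L^{(s)},\tag{8}$$
where $\varphi$ is a conservation law, $s\ge0$, and each $L^{(i)}$ is basic.

### 2.4 The form of a basic Lax pair

Consider a basic pair, and let $\mathfrak i\subset\mathfrak g$ be the ideal of operators without a $\partial_x$ term. The quotient $\mathfrak g^0/\mathfrak i$ consists of quadratic fields vanishing at $x^\circ$, so it is solvable. Hence evaluation maps $\mathfrak i$ onto $\mathfrak{sl}_2$.

By Levi's theorem this map splits. Automorphisms of $\mathfrak{sl}_2$ are inner, so after a gauge transformation $\mathfrak i$ contains the constant traceless matrices. Then $\mathfrak i=\mathfrak{sl}_2\otimes R$ for a finite-dimensional subalgebra $R\subset\mathcal O$, which must be $\mathbb C$. Every element of $\mathfrak g$ normalizes $\mathfrak i$, so its matrix part is constant. Thus
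$$X(y)=a\partial_x-K(y),\tag{9}$$
where $K$ is quadratic and its values generate $\mathfrak{sl}_2$. We call this the *normal gauge* at the vertex. It is unique up to a constant, and by Lemma 3 it serves both edges of the face at that vertex.

The matrices $K$ and $K_y$ are generically independent. Comparing (6) with (2) therefore gives $K^2=r/4$. Put $\widehat L_{vv'}=\sqrt{h_{vv'}}\,L_{vv'}$. From (9),
$$\partial_x^2\widehat L_{01}=a^{-3/2}\,(K^2-r/4)\,L_{01}=0 .\tag{10}$$
In the normal gauge at $1$, the same applies to $\widehat L_{10}=\operatorname{adj}\widehat L_{01}$ and the variable $y$. So $\widehat L_{01}$ is affine in each of $x,y$ and has determinant $a$.

The entries of $\widehat L_{01}$, as forms of bidegree $(1,1)$, have no common factor. Otherwise $L_{01}$ would be independent of one variable, and $\mathfrak h$ would vanish. In particular, $\widehat L_{01}$ has only finitely many zeros.

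Next we compare the two faces that contain an edge. We need the fact that the binary form $X(y)$ has no zero $y_0\in\mathbb P^1$. By Möbius covariance of (4), we may take such a zero to be finite. With $E=X_y(y_0)$ and $c_0=c(y_0,w)\not\equiv0$, equation (4) gives $(Y/c_0)_w=E/c_0$.

The coefficients of $Y$ then span $\mathbb CE+\mathbb CE'$ for some $E'$, and those of $X$ span $\mathbb CE+\mathbb CX_{yy}$. All brackets of $E$, $E'$ and $X_{yy}$ are given by (4), so $\dim\mathfrak g\le3$. This is impossible, because $\mathfrak g$ properly contains $\mathfrak i$.

Let $\tilde a$ be the biquadratic on the same edge from the other face. By (5) for that face, $(\tilde a/a)K$ is quadratic in $y$. For generic $x$, the forms $a(x,\cdot)$ and $K$ have no common zero. So $\tilde a/a$ has no pole in $y\in\mathbb P^1$ and is independent of $y$. By symmetry,
$$\tilde a/a\ \text{ is constant.}\tag{11}$$
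Hence one normal gauge at each vertex serves all four faces there.

### 2.5 Consistency around the cube

Write $K_{vv'}(u_{v'})$ for the matrix in (9) on the oriented edge $vv'$ of a given face. By (9), the matrix $D_{vv'}=L_{vv'}K_{v'v}L_{v'v}$ depends only on $u_v$, and
$$dL_{vv'}\,L_{vv'}^{-1}=\frac{K_{vv'}\,du_v-D_{vv'}\,du_{v'}}{h_{vv'}} .\tag{12}$$
Since $z_x=-h_{13}/a$, differentiating $\Phi=L_{01}L_{13}$ gives
$$a\,\Phi_x\Phi^{-1}=L_{01}(D_{10}+D_{13})L_{01}^{-1}.$$
Thus $\Phi_x\Phi^{-1}$ is independent of $w$, and by symmetry it is independent of $y$. If it were nonzero, conjugation by $L_{01}$ would take a line in $\mathfrak{sl}_2$ depending only on $y$ to a line depending only on $x$. Then $\mathfrak h$ would preserve a line in the adjoint representation, which is false. Applying this argument at every corner gives
$$\Phi=\Phi(y,w),\qquad L_{20}L_{01}=S(x,z),\qquad D_{01}+D_{02}=0 .\tag{13}$$

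On $Q=0$ we have $ab=Q_z^2h_{03}$. Hence $\widehat L_{20}\widehat L_{01}=Q_z\widehat S(x,z)$, where $\widehat S=\sqrt{h_{03}}\,S$. For generic $x,w$, every affine function of $y$ is a combination of $Q_z$ and $Q|_{z=0}=-zQ_z$. So $\widehat S=S_0(x)+zS_1(x)$. The same argument at corner $3$ shows that $S_0$ and $S_1$ are affine. We obtain the polynomial identity
$$\widehat L_{20}\operatorname{adj}\widehat L_{10}=S_0(x)\,Q_z-S_1(x)\,Q|_{z=0}.\tag{14}$$

Attach a variable $\psi_v\in\mathbb P^1$ to each vertex. The Möbius relations $\psi_v=\widehat L_{vv'}\cdot\psi_{v'}$ are irreducible multi-affine equations on the four sides of a cube above the face. By (3), they have a common solution with $Q=0$ for generic $x,y,w,\psi_0$. By (13), $\psi_3$ does not depend on $x$. This is the tetrahedron property, and (13) gives it for the other tetrahedron as well.

It remains to find the top equation. Let $k_1,k_2,\theta$ be the values at $\psi_0$ of the fields induced by $K_{01},K_{02},D_{01}$. Generically $\theta\neq0$. By (12) and (13), the conditions $d\psi_0=d\psi_1=d\psi_2=0$ give
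$$k_1\,dx=\theta\,dy,\qquad k_2\,dx=-\theta\,dw .$$
So $\psi_0,\psi_1,\psi_2$ are independent, and $k_1dw+k_2dy=0$ on their level curves. From $U\Phi=U'\Phi=\Phi_x=0$ we have
$$d\Phi\,\Phi^{-1}=-(K_{01}\,dw+K_{02}\,dy)/c .$$
Hence $\psi_3$ is constant on these curves. It is a rational function of $x,\psi_0,\psi_1,\psi_2$, and therefore of $\psi_0,\psi_1,\psi_2$ alone. By symmetry each $\psi_i$ is rational in the other three, so the relation between them is multi-affine. We have proved the following.

**Theorem 1.** *Let a nonautonomous quad-graph equation satisfy (D).*

1. *Every Lax pair is determined, up to gauge, by its matrix on one edge.*
2. *Every irreducible Lax pair has the form (8), and every non-triangular Lax pair yields a basic one.*
3. *Up to gauge, every basic pair comes from multi-affine equations on a layer of consistent cubes with the tetrahedron property.*

## 3 The ultra-local singularity confinement criterion

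A face is singular with respect to $z$ when its equation leaves $z$ undetermined. The ultra-local test of [1] asks that the four faces around a vertex can be singular together, each with respect to its outer corner. We now state this for a general equation. Multiplicities must be retained, so all curves are taken as schemes.

Let $\mathcal C\subset(\mathbb P^1)^3$ be the singular curve $Q_z=Q|_{z=0}=0$ of [6], and let $\Gamma_{0i}$ be the curve $h_{0i}=0$. For fixed $x,y$, the polynomial $Q$ is a bilinear form in $w,z$ with determinant $-a$. This form is never zero: if it vanished at $(x_0,y_0)$, then $x-x_0$ would divide $Q|_{y=y_0}$, and $c(y_0,\cdot)$ would vanish.

Locally, then, the equations of $\mathcal C$ say that $a=0$ and express $w$ in terms of $x,y$. So $\mathcal C$ projects isomorphically onto $\Gamma_{01}$, and likewise onto $\Gamma_{02}$. Each corner of a face thus gives an isomorphism
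$$\iota:\Gamma_{01}\to\Gamma_{02},\qquad(x,y)\mapsto(x,w).$$
The *ultra-local confinement criterion* consists of two conditions.

**(S1)** *The two faces at each edge give the same curve $\Gamma$, that is, proportional biquadratics.*

**(S2)** *At each vertex, the composite $\mu:\Gamma\to\Gamma$ of the four maps $\iota$ is the identity.*

In §3.3 and §3.4 we check that these are exactly the conditions of [1] for dKdV and dmKdV.

### 3.1 Confinement conditions implied by a Lax pair

Take a basic pair in the normal gauge. Condition (S1) is (11). Away from the finitely many zeros of $\widehat L_{10}$, its kernel defines a morphism $\kappa_{01}$ from $\Gamma_{01}$ to $\mathbb P^1$. This kernel is generated by the columns of $\operatorname{adj}\widehat L_{10}$. The right side of (14) vanishes on $\mathcal C$, so
$$\kappa_{02}\circ\iota=\kappa_{01}.\tag{15}$$
In words, the two Lax matrices at a singular corner have the same kernel. It follows that $\mu$ preserves both $x$ and $\kappa=\kappa_{01}$.

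The equations $\widehat L_{10}\kappa=0$ are linear in the homogeneous coordinates of $y$. Suppose that all their coefficients vanished at some $(x_0,\kappa_0)$. Then $\widehat L_{10}\kappa_0=(x-x_0)n(y)$ for a vector $n(y)$. By (9), $\kappa_0$ would be an eigenvector of every $K(y)$, which is impossible.

So $x$ and $\kappa$ determine $y$, and $\mu$ is the identity outside a finite set. A curve given by one equation on a smooth surface has no embedded points. Hence (S2) holds.

### 3.2 Lax pairs implied by the confinement conditions

Now assume (S1) and (S2). For an edge $e$, let $\Sigma_e$ be the set of gauge classes of $SL_2$ matrices $L$ that have $\mathfrak h_e=\mathfrak{sl}_2$ and for which $\sqrt a\,L$ is affine in each variable. By (S1), this set does not depend on the face. We claim that it is uncountable, and that all but finitely many of its elements extend to a Lax pair on a given adjacent face.

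For such an $L$, the matrix $ap$ is the traceless part of $\widehat L_x\operatorname{adj}\widehat L$, which is independent of $x$. So (9) holds, and the formula in (10) gives $K^2=r/4$. The values of $K$ generate $\mathfrak{sl}_2$. The conjugacy class of $K$ and the gauge class of $L$ determine each other.

The quadratics
$$\varepsilon_1=\tfrac12(1+\psi^2),\qquad\varepsilon_2=\tfrac i2(1-\psi^2),\qquad\varepsilon_3=-i\psi$$
satisfy $(\varepsilon_j,\varepsilon_k)=-\delta_{jk}$, and in this basis the bracket of $\mathfrak s$ is the vector product. Write
$$c=\sum\hat c_{jk}\,\varepsilon_j(y)\varepsilon_k(w),\qquad-K=\sum\beta_{jk}\,\varepsilon_j(y)\,\varepsilon_k .$$
The only quadratic relation among the $\varepsilon_j$ is $\sum\varepsilon_j^2=0$. By (1), the condition $K^2=r/4$ therefore means that
$$\beta\beta^T=\hat c\,\hat c^{\,T}+\tau I\tag{16}$$
for a scalar $\tau$. Since $K$ generates $\mathfrak{sl}_2$, the rows of $\beta$ span $\mathbb C^3$ or a nondegenerate plane. By Witt's theorem, each $\tau$ gives at most two conjugacy classes. The classes with $\Delta=\det\beta\ne0$ correspond to the points with $\Delta\neq0$ on the cubic curve
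$$\Delta^2=\det(\hat c\,\hat c^{\,T}+\tau I).\tag{17}$$

Suppose that $\tau\Delta\ne0$. Writing $\operatorname{cof}$ for the matrix of cofactors, put
$$Y=b\partial_x+\sum\gamma_{jk}\,\varepsilon_j(w)\,\varepsilon_k,\qquad\gamma=\frac{(\operatorname{cof}\hat c)^T\beta-\hat c^{\,T}\operatorname{cof}\beta}{\tau}.\tag{18}$$
This is an algebraic form of the addition theorem behind the elliptic $r$-matrix. We check that it solves (4). The $\partial_x$ terms agree by §2.1. If $\hat c$ and $\beta$ are diagonal, the matrix terms give
$$\beta_i\gamma_j+\hat c_j\beta_k+\hat c_i\gamma_k=0\qquad\text{for }\{i,j,k\}=\{1,2,3\}.$$
These equations follow from $\tau\gamma_j=\hat c_i\hat c_k\beta_j-\hat c_j\beta_i\beta_k$ and $\beta_i^2-\hat c_i^2=\tau$.

If $\hat c\,\hat c^{\,T}$ has distinct nonzero eigenvalues, changes of basis in $SO_3(\mathbb C)$ make both matrices diagonal, and (4), (16) and (18) are covariant. Any $\hat c$ can be perturbed to this case. The matrix $\beta$ can be perturbed with it, because $\beta\mapsto\beta\beta^T$ is a submersion onto the symmetric matrices at invertible $\beta$. So the matrix terms of (4) agree in general.

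Now start from a point of (17) with $\tau\Delta\neq0$. Solve $L_x=KL/a$ for $L_{01}$, and use (18) and §2.1 to obtain an $SL_2$ pair on the face. The algebra $\mathfrak g\subset\mathfrak s\oplus\mathfrak{sl}_2$ contains $\mathfrak{sl}_2$ unless it is the graph of an isomorphism, which happens for at most one conjugacy class of $K$. In every other case the pair is basic, by (7).

The arguments of §2 are local, so the four edge matrices of this pair belong to the respective sets $\Sigma_e$. This proves the claim. By §2.2, the extension is unique up to gauge, and distinct classes on one edge give distinct classes on each other edge.

Fix an edge $e_0$. There are countably many finite chains of adjacent faces that start at $e_0$. Each chain obstructs the continuation of only finitely many classes in $\Sigma_{e_0}$. Choose a class that no chain obstructs, and extend it face by face along the spiral of §2.2.

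A conflict could arise only when a new face completes a $2\times2$ block around a vertex $0$. Extend the pair to this face from one of its two existing edges. Let $L'_{10}$ be the resulting matrix on the other one, which already carries $L_{10}$. Use the normal gauge for each. At $0$, one such gauge serves all four faces, by Lemma 3 and (S1).

Four applications of (15) give $\kappa'\circ\mu=\kappa$, so $\kappa'=\kappa$ by (S2). Thus $\widehat L'_{10}\operatorname{adj}\widehat L_{10}$ vanishes on the scheme $a=0$. Its entries have bidegree $(2,2)$, so it equals $aT$ for a constant matrix $T$. Hence $L'_{10}=TL_{10}$. We remove $T$ by changing the gauge of the new face at $1$, and the construction continues over the whole lattice.

Together with §3.1 and Theorem 1, this proves our main result.

**Theorem 2.** *For a nonautonomous quad-graph equation satisfying (D), the following are equivalent.*

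1. *It has a non-triangular Lax pair of some size.*
2. *It satisfies the ultra-local confinement criterion (S1), (S2).*
3. *It has a family of pairwise gauge-inequivalent basic $2\times2$ Lax pairs, indexed by all but countably many points of the cubic curve (17).*

*In that case the equation extends to a layer of consistent cubes with the tetrahedron property.*

### 3.3 Integrability conditions for the nonautonomous dKdV equation

The dKdV family of [1] is
$$(u_{l+1}^{m+1}-u_l^m+B_l^m)(u_{l+1}^m-u_l^{m+1}+A_l^m)=C_l^m,\qquad C_l^m\ne0 .\tag{19}$$
It satisfies (D). Its edge biquadratics are constant, so (S1) holds and $\Gamma$ consists of the double lines $x=\infty$ and $y=\infty$. On the second of these, $\iota$ is given by $1/w=1/y$, which imposes no condition. On the first, put $u_l^m=1/\epsilon$ with $\epsilon^2=0$. The four maps are
$$\begin{aligned}
u_{l+1}^m-u_l^{m+1}+A_l^m&=-\epsilon C_l^m,& u_l^{m+1}-u_{l-1}^m+B_{l-1}^m&=\epsilon C_{l-1}^m,\\
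u_l^{m-1}-u_{l-1}^m+A_{l-1}^{m-1}&=\epsilon C_{l-1}^{m-1},& u_{l+1}^m-u_l^{m-1}+B_l^{m-1}&=-\epsilon C_l^{m-1}.
\end{aligned}$$
So (S2) amounts to
$$A_l^m+B_{l-1}^m=A_{l-1}^{m-1}+B_l^{m-1},\qquad C_l^m+C_{l-1}^{m-1}=C_{l-1}^m+C_l^{m-1}.\tag{20}$$
These are the conditions of [1, §3.1], where they are shown to reduce (19) by a point transformation to
$$(u_{l+1}^{m+1}-u_l^m)(u_{l+1}^m-u_l^{m+1})=f(l)-g(m).\tag{21}$$

The standard pair $L(\lambda)$ of (21) [3,5] is defined on horizontal edges by the side equation $(\psi_1-x)(y-\psi_0)=f(l)-\lambda$. On vertical edges, $g(m)$ replaces $f(l)$. We call $\lambda$ *admissible* if it differs from every $f(l)$ and $g(m)$.

Take any basic pair and a horizontal edge. Here $r=0$, so $\beta\beta^T$ is a scalar matrix, which is nonzero because $K$ generates $\mathfrak{sl}_2$. After conjugation $\beta$ is scalar, and
$$X/a=\partial_x+\alpha(\psi-y)^2\partial_\psi,\qquad\alpha\neq0 .$$
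This is the operator of $L(\lambda)$ with $\alpha=1/(\lambda-f(l))$.

By §2.2, the two pairs agree face by face for as long as $L(\lambda)$ is defined. Suppose that it first fails on a face adjoining an edge where they agree. Then $\lambda$ equals the other parameter of that face, so the side equation on the edge is the equation of the face itself. This gives $X=a\partial_x-c(y,\psi)\partial_\psi$. Since $Y$ has coefficients in $\mathfrak g$, taking matrix parts contradicts Lemma 1. So $\lambda$ is admissible, and the pair is gauge equivalent to $L(\lambda)$.

### 3.4 Integrability conditions for the nonautonomous dmKdV equation

The dmKdV family of [1] is
$$u_{l+1}^{m+1}(u_l^{m+1}-C_l^mu_{l+1}^m)=u_l^m(A_l^mu_{l+1}^m-B_l^mu_l^{m+1}).\tag{22}$$
We assume that $ABC(A-BC)\neq0$ on each face, so that the equation is irreducible and satisfies (D). Every edge biquadratic is a multiple of $xy$. The components $y=0,\infty$ of $\Gamma$ impose no condition. On $x=0$ and $x=\infty$, each map $\iota$ is a scaling, and (S2) becomes
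$$A_{l-1}^{m-1}B_{l-1}^mC_l^{m-1}=A_l^{m-1}B_{l-1}^{m-1}C_l^m,\qquad A_{l-1}^mB_l^mC_{l-1}^{m-1}=A_l^mB_l^{m-1}C_{l-1}^m .\tag{23}$$
By [1, Appendix B], these conditions reduce (22) by a point transformation to
$$u_{l+1}^{m+1}\big(g(m)u_l^{m+1}-f(l)u_{l+1}^m\big)=u_l^m\big(g(m)u_{l+1}^m-f(l)u_l^{m+1}\big).\tag{24}$$
The standard pair $L(\lambda)$ has side equations $\psi_1(\lambda\psi_0-fy)=x(\lambda y-f\psi_0)$, with $g$ in place of $f$ on vertical edges. Now $\lambda$ is *admissible* if it differs from $0$ and from every $\pm f(l)$ and $\pm g(m)$.

For a basic pair, rescale so that $a=xy$, and write $K=K_0+K_1y+K_2y^2$. Since $(K,K)=y^2$, the coefficients $K_0,K_2$ are null and orthogonal to $K_1$. They are independent, because $K$ generates $\mathfrak{sl}_2$. After conjugation,
$$X=xy\,\partial_x+(\alpha\psi^2+\nu y\psi+\alpha y^2)\partial_\psi,\qquad\nu^2-4\alpha^2=1,\quad\alpha\ne0 .$$
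This is the operator of $L(\lambda)$ with $\nu+2\alpha=(\lambda-f)/(\lambda+f)$. The last paragraph of §3.3 applies again, with the side and face equations agreeing up to the signs of $\psi_0,\psi_1$. We conclude as follows.

**Theorem 3.** *Equations (19) and (22) have a non-triangular Lax pair of some size if and only if (20) and (23), respectively, hold. Every irreducible Lax pair of (21) or (24) is gauge equivalent to*
$$e^\varphi\,\operatorname{Sym}^{n_1}L(\lambda_1)\otimes\dots\otimes\operatorname{Sym}^{n_s}L(\lambda_s),$$
*where the $\lambda_i$ are admissible and $\varphi$ is a three-point conservation law.*

## 4 Conservation laws

The diagonal entries of a triangular Lax pair are exponentials of three-point conservation laws. Such pairs must be excluded from Theorem 2, as the following example shows. Take (19) with $A=B=0$ and arbitrary nonzero $C_l^m$, and put
$$F_l^m=-(-1)^{l+m}u_l^mu_l^{m+1}+\chi_l^m,\qquad G_l^m=(-1)^{l+m}u_l^mu_{l+1}^m .$$
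On solutions,
$$F_{l+1}^m-F_l^m+G_l^{m+1}-G_l^m=(-1)^{l+m}C_l^m+\chi_{l+1}^m-\chi_l^m .$$
The constants $\chi_l^m$ can always be chosen to make this vanish. The resulting law cannot be removed by a gauge transformation, because $G$ has a nonzero mixed derivative. Yet if $C$ violates (20), every Lax pair of the equation is triangular.

So a nontrivial three-point conservation law does not by itself imply the integrability conditions. The calculation in [1, §4.1] reaches (20) because it takes the coefficient of the quartic term of the law to be nonzero.

## 5 Conclusion

The agreement between Lax pairs and confinement observed in [1] holds for every multi-affine equation satisfying (D), and for matrices of every size. Its source is identity (14): the Lax matrices at a singular corner share a kernel. A Lax pair therefore closes up around a vertex exactly when the singularity pattern does.

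The authors of [1] also asked about integrable equations without the tetrahedron property. Within the present class, every equation with a non-triangular Lax pair belongs to a consistent system that has this property.

Two restrictions remain. As in [1], each Lax matrix depends only on the two values on its edge. Also, (D) excludes some integrable equations, such as Hirota's form of dKdV and Adler's discrete Tzitzeica equation [15], whose Lax pair is $3\times3$. We make no claim about these cases.

## Appendix A. The Lie algebra of an edge

We prove Lemma 2. Let $\mathfrak e(r)$ be the abstract Lie algebra generated by the coefficients of a quadratic $X(y)$, subject to (6). When $r$ has four distinct roots, this is the elliptic algebra of [12,13]. The argument below covers every $r$. Put $\sigma(y)=(\psi-y)^2\partial_\psi$.

First let $r=0$. The rule $[e_1,X]=X_y$ defines a derivation $e_1$ of $\mathfrak e(0)$. The semidirect sum $\mathbb Ce_1\oplus\mathfrak e(0)$ is generated by $e_1$ and $e_0=X(0)$, and
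$$(\operatorname{ad}e_1)^3e_0=(\operatorname{ad}e_0)^3e_1=0 .$$
By the Gabber–Kac theorem [14, Theorems 7.4 and 9.11], these relations define the positive part $\mathbb C\partial_\psi\oplus t\mathfrak s[t]$ of the affine algebra $A_1^{(1)}$, with $e_1=-\partial_\psi$ and $e_0=t\sigma(0)$. Conversely, $t\sigma(y)$ satisfies (6) with $r=0$, by (2). Hence $X(y)\mapsto t\sigma(y)$ is an isomorphism
$$\mathfrak e(0)\cong t\mathfrak s[t].\tag{25}$$

For general $r$, take the formal series $\beta=t(I+t^{-2}\hat c\,\hat c^{\,T})^{1/2}$. The field $\xi=\sum\beta_{jk}\varepsilon_j(y)\varepsilon_k$ has $(\xi,\xi)=r(y)$, so it satisfies (6). This gives a homomorphism $\mathfrak e(r)\to\mathfrak s((t^{-1}))$ under which $X$ has leading term $t\sigma/2$.

Filter $\mathfrak e(r)$ by the length of brackets. The associated graded algebra is a quotient of $\mathfrak e(0)$. By (25), the composite $\mathfrak e(0)\to\operatorname{gr}\mathfrak e(r)\to t\mathfrak s[t]$ is bijective. So $\mathfrak e(r)$ embeds in $\mathfrak s((t^{-1}))$. By (2), the identities
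$$(\operatorname{ad}X(y))^3=r(y)\operatorname{ad}X(y),\qquad[(\operatorname{ad}\xi)^3\eta,(\operatorname{ad}\xi)\eta]=0$$
then hold in $\mathfrak e(r)$, and hence in its quotient $\mathfrak g$.

At $y=y^\circ$, the first identity is a third-order linear system of ordinary differential equations for the coefficients of any element of $\mathfrak g$. Its leading coefficient $a(x,y^\circ)^3$ does not vanish. Thus $\mathfrak g$ is finite-dimensional.

The second identity passes to subquotients, and it fails in every simple Lie algebra of rank at least two. To see this, take $\xi$ generic in a Cartan subalgebra and $\eta=e_\alpha+e_{\alpha'}$, where $\alpha$, $\alpha'$ and $\alpha+\alpha'$ are roots. ∎

## Appendix B. Equality of the algebras of adjacent edges

We prove Lemma 3. Let $V$ be the span of the coefficients of $Y$, and suppose that $V\not\subset\mathfrak g$. By (4) and a direct calculation,
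$$[X,Y]\equiv cY_w-c_wY\pmod{\mathfrak g},\qquad[-c(y,\cdot),\sigma(w)]=c\,\sigma_w-c_w\sigma .\tag{26}$$
So the linear map $\mathfrak s\to(\mathfrak g+V)/\mathfrak g$ given by $\sigma(w)\mapsto Y(w)$ intertwines the actions of $-c(y,\cdot)$ and $X(y)$. By (D), its kernel is an ideal, so it is bijective. The action of $\mathfrak g$ on the quotient thus defines a surjection
$$\pi:\mathfrak g\to\mathfrak s,\qquad\pi X(y)=-c(y,\cdot).$$

Put $\mathfrak l_{-1}=\ker\pi$ and $\mathfrak l_0=\mathfrak g$. For $k\ge1$, let $\mathfrak l_k$ be spanned by $\mathfrak g$ and the brackets of at most $k$ elements of $V$. We have $[\mathfrak l_0,V]\subset\mathfrak l_1$ and $[\mathfrak l_{-1},V]\subset\mathfrak l_0$. The Jacobi identity and induction give $[\mathfrak l_j,\mathfrak l_k]\subset\mathfrak l_{j+k}$ for $j\ge-1$ and $k\ge0$.

In the graded algebra $\bigoplus_{k\ge0}\mathfrak l_k/\mathfrak l_{k-1}$, the class of $Y$ satisfies (6) with $r=0$. By (25) and (26), this algebra is a graded quotient of $\mathfrak s[t]$. It is finite-dimensional by Lemma 2, so it is $\mathfrak s[t]/t^{n+1}\mathfrak s[t]$ for some $n\ge1$.

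Fix an element of $\mathfrak l_{-1}$. Bracketing with it lowers the degree by one. This gives linear maps $\phi_k:\mathfrak s\to\mathfrak s$, from degree $k$ to degree $k-1$, with $\phi_{n+1}=0$ and
$$\phi_{k+1}[\xi,\eta]=[\phi_1\xi,\eta]+[\xi,\phi_k\eta],\qquad1\le k\le n .\tag{27}$$
Take $k=n$ and $\eta=\xi$. Then $[\xi,(\phi_n-\phi_1)\xi]=0$ for all $\xi$, so $\phi_n=\phi_1+\zeta I$ for a scalar $\zeta$. The vector product satisfies
$$[\phi\xi,\eta]+[\xi,\phi\eta]=(\operatorname{tr}\phi-\phi^T)[\xi,\eta].$$
Thus (27) with $k=n$ gives $\phi_1^T=(\operatorname{tr}\phi_1+\zeta)I$, and $\phi_1$ is scalar. Now (27) gives $\phi_k=k\phi_1$, and $\phi_{n+1}=0$ forces $\phi_1=0$.

Therefore $\ker\pi$ acts trivially on $\mathfrak l_1/\mathfrak l_{-1}$, which is consequently an $\mathfrak s$-module. By complete reducibility, it has an equivariant projection onto $\mathfrak l_0/\mathfrak l_{-1}=\mathfrak s$. Applying this projection to (4) gives a solution of (4) in $\mathfrak s$ with $X=-c(y,\cdot)$. This contradicts Lemma 1. Hence $\mathfrak g'\subset\mathfrak g$, and equality follows by symmetry.

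Finally, suppose that $\delta\ne0$ is as in Lemma 3. Using $\delta$ in place of $Y$ in (26), the action of $\mathfrak g$ on the span of its coefficients again gives a homomorphism $\pi$ with $\pi X=-c(y,\cdot)$. Both $X$ and $Y$ have coefficients in $\mathfrak g$, so Lemma 1 excludes this. ∎
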